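# The sharp trade-off for randomized fragile selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose we must find the k-th smallest of n elements, where k ≤ (n+1)/2, and no element may take part in more than Δ comparisons. We show that, for every Δ ≥ C log n, the optimal expected number of comparisons involving the selected element is

$$\Bigl(1\pm O\bigl(\tfrac{\log\log\Delta}{\log\Delta}\bigr)\Bigr)\log_\Delta (nk)\;+\;\log_2\log_2\min(2k,\Delta)\;\pm\;O(1).$$

Afshani et al. determined this quantity for the minimum, up to a constant factor. Our result covers every rank and has the exact leading constants. It also answers their question whether the median can be found with O(1) expected comparisons on the median. It cannot: even with no limit on the other elements, the optimum is log₂log₂ n ± O(1).

## 1. Introduction

The input consists of n ≥ 2 distinct labelled elements. The *target* is the element of rank k. By symmetry we assume k ≤ (n+1)/2.

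The *load* of an element is the number of comparisons it takes part in, and the *work* is the total number of comparisons. The *cost* of a randomized algorithm is the expected load of the target on a worst-case input. An algorithm has

- *hard budget* Δ if no load ever exceeds Δ;
- *soft budget* Δ if, on every input, every element has expected load at most Δ.

A hard budget is also a soft budget. We assume that no comparison is repeated. We write log for log₂, and all implied constants are absolute.

### Previous results

Afshani, Fagerberg, Hammer, Jacob, Kostitsyna, Meyer, Penschuck and Sitchinava [1] introduced this model under the name *fragile complexity*. Their main lower bound says that finding the minimum with hard budget Δ has cost Ω(log_Δ n). They also give an algorithm of cost O(log_Δ n). The two proofs yield roughly 0.3 log_{100Δ} n and 9 log_Δ n.

For the median, they achieve cost O(log log n) with soft budget O(√n), and cost O(log n / log log n) with soft budget O(log² n). They ask whether cost O(1) is possible.

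Bose, Cano, Fagerberg, Iacono, Jacob and Langerman [3] achieve cost O(log log k) for rank k when the other loads are unrestricted. To our knowledge, no superconstant lower bound was known in that setting.

### New results

For Δ ≥ 4 define

$$\Lambda(\Delta)=\frac{\log(nk)}{\log\Delta},\qquad \Phi(\Delta)=\Lambda(\Delta)+\log\log\min(2k,\Delta),\qquad \eta(\Delta)=1+\Lambda(\Delta)\frac{\log\log\Delta}{\log\Delta}.$$

**Theorem 1 (lower bound).** Suppose an algorithm has soft budget Δ ≥ 4 and outputs the target with probability at least ρ on every input. Then its cost is at least ρΦ(Δ) − O(η(Δ)).

**Theorem 2 (upper bound).** There is a constant B₀ such that, for every B ≥ B₀, some always-correct algorithm has

- (a) cost at most Φ(B) + O(η(B));
- (b) hard budget B + O(log n) and worst-case work O(n);
- (c) soft budget Λ(B) + O(B + η(B)).

**Corollary 3.** The following hold for always-correct algorithms.

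1. There is a constant C such that, for all Δ ≥ C log n, the optimal cost under budget Δ, hard or soft, is Φ(Δ) ± O(η(Δ)).
2. With no budget, the optimal cost is log log(2k) ± O(1).
3. The smallest feasible soft budget is (1+o(1)) log(nk) / log log n. This is attained together with hard budget O(log n) and work O(n).

*Proof.* For item 1, apply Theorem 1, and Theorem 2 with B = Δ/2. For item 2, take Δ = B = max(2n, B₀, 4). Every algorithm respects this budget.

For item 3, the upper bound is Theorem 2 with B = log n / (log log n)². For the lower bound we may assume that the soft budget is at most log n. Theorem 1 with Δ = log n then shows that the target alone has the stated expected load. ∎

A hard budget below log n − 1 is infeasible, by the deterministic lower bound for the minimum in [1] and padding. So item 1 covers all hard budgets down to a constant multiple of the feasibility threshold. Its error term is O(1) once log Δ ≥ √(log n · log log n).

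| Quantity | Previously [1, 3] | This paper |
|---|---|---|
| Cost of the minimum, budget Δ | Θ(log_Δ n) | (1±o(1)) log_Δ n ± O(1) |
| Cost of the median, budget Δ | Ω(log_Δ n) and the upper bounds above | (2±o(1)) log_Δ n + log log min(n,Δ) ± O(1) |
| Cost of rank k, no budget | Ω(1) and O(log log k) | log log(2k) ± O(1) |
| Least soft budget, minimum | Θ(log n / log log n) | (1+o(1)) log n / log log n |
| Least soft budget, median | Ω(log n / log log n) and O(log n) | (2+o(1)) log n / log log n |

### Tools and credit

Besides standard tail bounds, we use two published results.

- **AKS** [2]: m elements can be sorted deterministically with every load O(log m).
- **Det** [1]: an element of any given rank among m elements can be found deterministically with work O(m) and every load O(log m).

Taking pivots from a sample goes back to Floyd and Rivest [6]. A cascade of pivot groups appears in the algorithm RMedian of [1]. The reduction to O(k²) candidates by sampling at rate 1/k is from [3].

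Counting the target's comparisons scale by scale follows [1]. The square-root uncertainty behind Lemma 6 also underlies the log log n bounds for selection in small space [4, 5, 7]. We do not use those results.

## 2. The lower bound

In this section the input order is uniformly random and x denotes the target. The *position* of an element is its rank minus k, and its *distance* is the absolute value of its position. Let 𝒮 be the event that the algorithm outputs x. Then Pr[𝒮] ≥ ρ, and the element of any fixed rank has expected load at most Δ.

We count separately the comparisons of x with elements at distance greater than Δ and at distance at most Δ.

### 2.1 Far comparisons

At any moment, the *upper gap* is the smallest positive position of an element that has been compared with x. If there is no such element, the upper gap is n+1−k. Let g* be its final value.

For 1 ≤ d ≤ n−k, define W_d as follows. If some comparison lowers the upper gap to exactly d, then W_d is the gap just before that comparison. Otherwise W_d = 0.

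**Lemma 4.** E[W_d] ≤ 2Δ for every d, and E[g* · 1_𝒮] ≤ 1.

*Proof.* Fix the coins. For an input order π, let π⁽ⁱ⁾ be obtained by moving x up to rank k+i and keeping the relative order of the other elements.

Suppose the upper gap on π after t comparisons is g, and let 0 ≤ i < g. Then x passes no element it has been compared with. So the first t comparisons and their outcomes are the same on π⁽ⁱ⁾ as on π, and so is the algorithm's next action.

For the first claim, take a pair (π, i) with 0 ≤ i < W_d(π). Suppose the comparison that lowers the gap to d is the t-th one, between x and y. On π⁽ⁱ⁾ the t-th comparison is also between x and y, and y has rank k+d or k+d−1.

The map (π, i) ↦ (π⁽ⁱ⁾, t, y) is injective. Indeed, x is the opponent of y in the t-th comparison on π⁽ⁱ⁾, and moving x back to rank k recovers π and i. Hence Σ_π W_d(π) is at most the sum, over all input orders, of the loads of the elements of ranks k+d and k+d−1. Divide by n! and average over the coins.

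For the second claim, take the pairs (π, i) such that the algorithm succeeds on π and 0 ≤ i < g*(π). The output on π⁽ⁱ⁾ is the label x, so the map (π, i) ↦ π⁽ⁱ⁾ is injective. There are therefore at most n! such pairs. ∎

**Lemma 5.** The expected number of comparisons of x with elements at distance greater than Δ is at least ρΛ(Δ) − O(η(Δ)).

*Proof.* Let T count the comparisons of x with elements of position greater than Δ. Let g₀ > g₁ > … > g_r = g* be the successive values of the upper gap, where g₀ = n+1−k. Let s be the first index with g_s ≤ Δ, or s = r if there is none. Then s ≤ T+1 and g_s ≤ Δg*.

Put K = 2Δ ln Δ. Since ln u ≤ ln K + u/K for all u > 0,

$$\ln\frac{g_0}{g_s}=\sum_{i=1}^{s}\ln\frac{g_{i-1}}{g_i}\le (T+1)\ln K+\frac1K\sum_{d=1}^{g_0-1}\frac{W_d}{d}.$$

The left side is nonnegative, and it is at least ln g₀ − ln Δ − g*. Use the second bound on 𝒮 and the first bound elsewhere. Taking expectations and applying Lemma 4 gives

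$$\rho\ln g_0-\ln\Delta-1\le(\mathbb E[T]+1)\ln K+\frac{1+\ln g_0}{\ln\Delta}.$$

Therefore

$$\mathbb E[T]\ge\Bigl(\rho-\frac1{\ln\Delta}\Bigr)\frac{\ln(n+1-k)}{\ln K}-O(1).$$

This argument did not use k ≤ (n+1)/2. Reversing the order gives the same bound for positions below −Δ, with k in place of n+1−k.

Add the two bounds. The lemma follows from nk/2 ≤ k(n+1−k) ≤ nk and ln K = (1 + O(log log Δ / log Δ)) ln Δ. ∎

### 2.2 Near comparisons

The next lemma does not use the budget. For an integer h with 1 ≤ h ≤ k−1, the *window of radius h* is the set of the 2h+1 elements at distance at most h.

**Lemma 6.** Let r be an integer with 1 ≤ r ≤ h. The probability that x is compared with another window element, and that the first such element has distance at most r, is at most 9r/√h.

*Proof.* Condition on the coins and on the labels occupying all ranks outside the window. The window's labels are then in uniformly random order. Call a comparison *internal* if both its elements lie in the window. The outcomes of all other comparisons are fixed by the conditioning.

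List the window's labels as v₁, …, v_{2h+1} in the order of their first internal comparisons. Break ties by label, and append the labels with no internal comparison in label order. If v_i has an internal comparison, let v_{p(i)} be its first internal opponent. Then p(i) < i or p(i) = i+1.

The relative order of v₁, …, v_{i−1} suffices to simulate the algorithm until it requests the first internal comparison of v_i, or halts. This has two consequences.

- That relative order determines the label v_i. By induction, the ranks of v₁, …, v_{2h+1} form a uniformly random permutation of the window's ranks.
- That relative order determines whether p(i) exists, and its value.

Fix i and put s = i−1. Condition on v_i = x, which has probability 1/(2h+1), and on the relative order of v₁, …, v_s.

If p(i) = i+1, the opponent is uniform among the other 2h window elements. It has distance at most r with probability r/h.

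If p(i) ≤ s, the opponent is the j-th smallest of v₁, …, v_s for a fixed j. Let Z be the number of these s elements that lie below x. The opponent has distance at least j−Z if j > Z, and at least Z−j+1 otherwise. So distance at most r confines Z to 2r values.

The set of ranks of v₁, …, v_s is independent of their relative order, so

$$\Pr[Z=z]=\frac{\binom sz\binom{2h-s}{h-z}}{\binom{2h}{h}}\le\frac{2\sqrt h}{\sqrt{(s+1)(2h-s+1)}}.$$

Here we used the standard bounds $\binom uz\le 2^u/\sqrt{u+1}$ and $\binom{2h}h\ge 4^h/(2\sqrt h)$. Moreover,

$$\sum_{s=0}^{2h}\frac1{\sqrt{(s+1)(2h-s+1)}}\le\frac2{\sqrt{h+1}}\sum_{u=1}^{h+1}\frac1{\sqrt u}\le4 .$$

Averaging over i, the probability in the lemma is at most r/h + 16r√h/(2h+1) ≤ 9r/√h. ∎

**Proof of Theorem 1.** By Lemma 4, Pr[𝒮 and g* > h] ≤ 1/h. So x is compared with another element of the window of radius h with probability at least ρ − 1/h. By Lemma 6, x is compared with an element whose distance lies in (r, h] with probability at least ρ − 10r/√h.

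Let $h_j=2^{2^j-j}$ for j ≥ 1. This sequence is increasing, and $h_{j-1}/\sqrt{h_j}=2^{1-j/2}$. Consider the disjoint intervals (h_{j−1}, h_j] with j ≥ 2 and h_j ≤ min(k−1, Δ). There are at least log log min(2k,Δ) − O(1) of them.

The sum Σ_j 2^{1−j/2} converges. Hence the expected number of comparisons of x with elements at distance at most Δ is at least

$$\rho\log\log\min(2k,\Delta)-O(1).$$

Adding Lemma 5 proves the bound for a uniformly random input, and hence for some input. ∎

## 3. The upper bound without a budget

An *instance* is a set of m elements together with the rank a of its target. We always write b = m+1−a for the rank of the target from the top. Reversing the order swaps a and b.

**Proposition 7.** There is an always-correct algorithm with worst-case work O(m) and cost at most log log(2 min(a,b)) + O(1).

*Proof.* Assume a ≤ b. The algorithm has two parts.

**Part A: reduce the expected size to at most (a+1)².** Skip this part if m < (a+1)². Otherwise draw s = ⌈m/a⌉ ≥ a+1 distinct elements uniformly at random, one at a time, and maintain a sorted list of the a+1 smallest seen so far.

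If the list is full, a new element is first compared with the largest member and is rejected if it is larger. An element that is not rejected is compared with all members and inserted, and the largest member is dropped if necessary.

Let z be the largest member at the end. Compare z with all unsampled elements, and keep only the elements below z. Since z has rank at least a+1, the target is kept and retains its rank. The expected rank of z is (a+1)(m+1)/(s+1) ≤ a(a+1). The work is at most (a+1)s + m = O(m).

The target is never the largest member of a full list. So after its arrival it is compared only with elements that get inserted.

The target arrives before the h-th draw with probability (h−1)/m. Given its arrival time, the other h−1 elements among the first h draws are in random order. So the h-th draw is then inserted with probability at most (a+1)/(h−1). The target's expected load in Part A is therefore at most

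$$1+\frac sm(a+1)+\sum_{h=2}^s\frac{h-1}{m}\cdot\frac{a+1}{h-1}\le 1+\frac{2s(a+1)}m\le 9 .$$

Let m′ be the size after Part A. In either case E[m′] ≤ (a+1)².

**Part B: one comparison per round.** Put $N_j=2^{2^j+4j}$. Let j₀ be a large constant, and let J be the least j ≥ j₀ with m′ ≤ N_j. We run rounds j = J, J−1, …, j₀+1. At the start of round j, the current instance satisfies

$$\min(a,b)\le N_j,\qquad \max(a,b)\le N_{j+1}. \tag{1}$$

This holds for j = J.

In round j, reverse the order if necessary so that a ≤ b. Put t = N_{j−1}/2 and q = 4^{−j}. If b ≤ 2t, do nothing, since (1) already holds for j−1.

Otherwise, sample each element independently with probability q. Use Det to find the ⌈q(a+t)⌉-th smallest sample element z, and compare z with all other current elements. The round *succeeds* if z exists and its rank lies in (a, a+2t].

- On success, keep only the elements below z. Then a is unchanged and the new b is at most 2t = N_{j−1}, so (1) holds for j−1.
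- On failure, finish by running Det on the current instance.

If no round fails, O(1) elements remain, and we finish with Det. The answer is always correct.

*Failure probability.* Suppose round j fails. Then the number of sampled elements among the lowest a, or among the lowest a+2t, deviates from its mean by at least qt. For a binomial variable of mean μ, each tail at deviation u has probability at most exp(−u²/(2μ+u)).

We have 2a+5t ≤ 3N_j and qt²/N_j = 4^j/1024. So the round fails with probability at most

$$2\exp\Bigl(-\frac{qt^2}{2a+5t}\Bigr)\le 2\exp(-4^j/3072).$$

*Cost.* In round j the current size is at most $2N_{j+1}=2^{O(2^j)}$. Running Det on the sample contributes O(q·2^j) = O(2^{−j}) to the target's expected load. A successful round adds at most one more comparison. A failed round adds at most 2N_{j+1}, which contributes O(2^{−j}) in expectation.

Given m′, the cost of Part B is thus at most J + O(1) ≤ log log(2m′) + O(1). By concavity and Part A, its expectation is at most log log(2a) + O(1) for the original a.

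*Work.* Round j has work O(min(m′, N_{j+1})). If any round is run, then N_{J−1} < m′, so these terms sum to O(m′). ∎

## 4. The upper bound with a budget

We reduce the instance to at most B elements, where the budget no longer matters, and then apply Proposition 7. Each reduction step costs the target at most one comparison and divides the product ab by almost B. One sorted sample supplies the pivots for many steps, so sorting contributes only to the error term.

### 4.1 Filtering

In an instance with parameters m, a, b, the *position* of an element is its rank minus a. The procedure Filter has real parameters q, R, M satisfying

$$1/\log^2m\le q\le1,\qquad R\ge2,\qquad M/R\ge m^{0.7}. \tag{2}$$

We use it only when m exceeds a large constant.

**Filter(q, R, M).**

1. Put each element into a sample S independently with probability q. Abort if |S| > 2qm. Sort S with AKS. Give its i-th smallest element the *estimate* i/q − a.

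2. Set α = a and β = b. While max(α,β) > M, perform a *step*.

   If β ≥ α, the step is *upward*:
   - Set D = β/R, and replace β by D.
   - Let P be the set of sample elements with estimate in (D/3, 2D/3]. These are the *pivots*. Let A be the set of unsampled elements not yet discarded.
   - Abort if |P| < qD/4 or |A| > 2RD.
   - Compare each element of A with one pivot, spreading the comparisons evenly over P.
   - *Discard upward* each element of A that exceeds its pivot, and each sample element that is at least min P.

   If α > β, the step is the mirror image. It sets D = α/R, replaces α by D, and uses the estimates in [−2D/3, −D/3). It *discards downward* the elements of A below their pivots and the sample elements that are at most max P.

3. Let a′ be a minus the number of elements discarded downward. Let b′ be b minus the number discarded upward. Abort unless 1 ≤ a′ ≤ α and 1 ≤ b′ ≤ β. Return the a′+b′−1 remaining elements, with target rank a′.

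If there was an upward step, the smallest pivot of the last such step is the call's *upper guard*. Every element discarded upward is at least the upper guard. The *lower guard* is defined symmetrically.

**Lemma 8.** Consider any execution of Filter, and let σ be its number of steps.

1. R^σ ≤ ab. If the call returns, then a′b′ ≤ ab/R^σ and at most 2M elements remain.
2. An unsampled element has load at most σ.
3. A sampled element has load O(log m) from sorting. It is a pivot in at most one step, receives at most 9R/q comparisons there, and is then discarded.
4. The work is O(m + qm log m).

*Proof.* Each step divides αβ by R, and α, β ≥ 1 throughout by (2). The test in line 3 then gives item 1. Item 2 is immediate.

Since R ≥ 2, different steps use disjoint intervals of estimates. The tests in line 2 bound the load of a pivot by ⌈8R/q⌉ ≤ 9R/q. This gives item 3.

A step makes at most 2RD comparisons, where RD is the value of α or β before the step. On each side these values decrease geometrically. So all steps together make at most 4(a+b) comparisons, which gives item 4. ∎

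Put t = m^{0.6}. Call an execution *good* if, for every j ≤ m, the number of sampled elements among the lowest j differs from qj by at most qt. Otherwise call it *bad*.

**Lemma 9.** An execution is bad with probability at most 1/m. A good execution does not abort. It discards upward only elements above the target, and downward only elements below the target. In particular, the returned instance has the same target.

*Proof.* By Hoeffding's inequality and a union bound, the probability of a bad execution is at most

$$2m\exp(-2q^2t^2/m)\le 2m\exp(-2m^{0.2}/\log^4m)\le 1/m.$$

Suppose the execution is good. Then q(m−t) ≤ |S| ≤ 2qm, and every estimate is within t of the true position. In every step D > M/R ≥ m^{0.7} ≥ 3t. So upward pivots have positions in (0, D], and downward pivots have positions in [−D, 0). Hence all discards are on the correct side of the target.

*The test on |P|.* The sample indices prescribed for P are the integers in a half-open interval of length qD/3. This interval lies in (0, q(m−t)], so all these indices exist:

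- In an upward step, D ≤ b/2 ≤ b−1, so a + 2D/3 + t ≤ a + D ≤ m.
- In a downward step, D ≤ a/2, so a − 2D/3 > 0. Also a − D/3 ≤ m − t.

Thus |P| ≥ qD/3 − 1 ≥ qD/4, as m is large.

*The remaining tests.* Between steps, all undiscarded elements have positions in [1−α, β−1]. This holds initially. After an upward step, every undiscarded element lies below some pivot, so its position is at most D−1. Downward steps are symmetric.

Before each step we therefore have |A| ≤ α+β ≤ 2RD. At the end, a′ and b′ are the ranks of the target from the two ends of the remaining set. So 1 ≤ a′ ≤ α and 1 ≤ b′ ≤ β. ∎

### 4.2 The algorithm

Put R₀ = B/(9 log² B), and let m denote the size of the current instance.

- **Stage 0.** If log² B < log n, run Filter(1/log n, 2, n/log n). This stage serves only to keep the work linear.
- **Stage 1.** While m > B, run Filter(1/log² B, min(R₀, m^{0.1}), m^{0.8}).
- **Stage 2.** Run the algorithm of Proposition 7 on the remaining instance, obtaining y.
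- **Stage 3.** Find the smallest upper guard and the largest lower guard by linear scans. Check that y lies between them, ignoring a side that has no guard. If so, output y. Otherwise abort.

On any abort, run Det on the original input and output its answer.

### 4.3 Proof of Theorem 2

Write Λ = Λ(B) and η = η(B). Note that log n / log² B = O(η).

For B₀ large enough, every call of Filter has m > B and satisfies (2). A call in Stage 1 reduces the size to at most 2m^{0.8} ≤ m^{0.9} ≤ m/2. So in every execution there are O(log log n) calls, and their sizes satisfy

$$\sum\log m=O(\log n),\qquad \sum 1/m\le 3/B. \tag{3}$$

**Correctness.** Suppose the check in Stage 3 passes. Then all elements discarded downward lie below y, and all elements discarded upward lie above y. The rank of y among the remaining elements is k minus the number discarded downward. So y has rank k in the input. In every other case Det supplies the answer.

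Given the past, a call of size m is bad with probability at most 1/m. By (3), the probability that some call is bad is at most 3/B. If all calls are good, then by Lemma 9 the target is never a pivot, it is the target of Stage 2, and there is no abort.

**The number of steps.** We claim that every execution has at most Λ + O(η) steps.

Stage 0 has O(log log n) steps. It is run only if log B < √(log n). The function (log u)/u² decreases for u ≥ 2, so in that case

$$\eta\ \ge\ \log n\cdot\frac{\log\log B}{\log^2B}\ \ge\ \tfrac12\log\log n. \tag{4}$$

The product ab is initially at most nk. By Lemma 8(1), the number of steps in Stage 1 with R = R₀ is at most

$$\frac{\log(nk)}{\log R_0}=\Lambda+O(\eta).$$

The remaining steps belong to calls with R = m^{0.1} < R₀. These calls have B < m ≤ B^{10}, hence ab ≤ B^{20} and R ≥ B^{0.1}. By Lemma 8(1) they contain at most 200 steps in total. This proves the claim.

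**Proof of (b).** An element receives O(log n) comparisons as an unsampled element in the steps. By (3), it receives O(log n) in all the sorts. It also receives O(log n) in Stage 3 and after an abort.

Beyond this, an element either serves once as a pivot, or enters Stage 2, or does neither. A pivot receives at most 18 log n comparisons in Stage 0, and at most B in Stage 1. Stage 2 involves at most B elements, so it adds at most B to any load. The hard budget is therefore B + O(log n).

Stage 0 has work O(n). A call in Stage 1 has work O(m + m log n / log² B). If Stage 0 was skipped, then log n / log² B ≤ 1. Otherwise m ≤ 2n/log n. The sizes decrease geometrically, so Stage 1 has work O(n) in both cases. Stages 2 and 3 and the fallback to Det also have work O(n).

**Proof of (a).** Any fixed element receives at most Λ + O(η) comparisons as an unsampled element in the steps. Each call samples it with probability q, given that it is still present. By (3), its expected load from the AKS sorts is

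$$O(1)+O(\log n/\log^2B)=O(\eta).$$

If all calls are good, the target's only other comparisons are those of Stage 2 and at most two in Stage 3. The instance of Stage 2 has min(a,b) ≤ min(k,B). By Proposition 7, these comparisons contribute at most log log min(2k,B) + O(1) in expectation.

By (b), executions with a bad call contribute at most (3/B)(B + O(log n)) = O(η). The total is at most Φ(B) + O(η).

**Proof of (c).** As in (a), the steps in which a fixed element is unsampled and the AKS sorts contribute at most Λ + O(η) to its expected load. The other contributions are as follows.

- Serving as a pivot in Stage 0 contributes at most (1/log n) · 18 log n = 18.
- Serving as a pivot in Stage 1, or entering Stage 2, contributes at most B.
- Stage 3 contributes O(log log n). This is O(η) by (4) if Stage 0 is run. Otherwise $B\ge 2^{\sqrt{\log n}}$, and it is O(B).
- The fallback to Det contributes (3/B) · O(log n) = O(η).

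The sum is Λ + O(B + η). ∎

## 5. Concluding remarks

The factor ρ in Theorem 1 is also optimal: run the algorithm of Theorem 2 with probability ρ, and otherwise output an arbitrary element.

Two questions remain open. For small Δ, the error η(Δ) is of lower order but is not constant, and we have not determined the second-order term. Also, our results concern the target's expected load, and they do not settle the corresponding high-probability trade-off.
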